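\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{Twisted cylinders and isometries of conformally invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrand, Martin and Vuorinen conjectured in 1991 that the isometries of two conformally invariant metrics, the modulus metric $\mu$ and Ferrand's metric $\lambda^{1/(1-n)}$, are conformal. For Euclidean domains the first statement is known, while for the second only quasiconformality was known in general. We prove both statements in all dimensions, on non-compact manifolds with a merely measurable conformal structure, and without assuming surjectivity. We also show that either metric determines the linear dilatation of a mapping exactly. This gives a stability theorem with the optimal constant.
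\end{abstract}

\maketitle

\section{Conformal mappings and isometries of the metrics $\mu$ and $\lambda$}

A quasiconformal embedding $f$ of a domain $D\subset\R^n$, $n\ge2$, has an invertible differential at almost every point $x$. The ratio $H_f(x)$ of its largest and smallest singular values is the \emph{linear dilatation} of $f$. We call $f$ \emph{conformal} if $H_f=1$ a.e., and we allow $f$ to reverse orientation. Such a mapping is holomorphic or antiholomorphic when $n=2$. When $n\ge3$ it is a M\"obius transformation, by a theorem of F.~W.~Gehring \cite{G} and Yu.~G.~Reshetnyak \cite{R}.

Conformal mappings preserve the moduli of curve families. Hence they preserve the functions
\begin{equation}\label{classical}
\mu_D(x,y)=\inf_{C_{xy}}\md\Delta(C_{xy},\partial D;D),\qquad
\lambda_D(x,y)=\inf_{C_x,C_y}\md\Delta(C_x,C_y;D).
\end{equation}
Here $\Delta(A,B;D)$ is the family of curves joining $A$ to $B$ in $D$, the curve $C_{xy}\subset D$ joins $x$ to $y$, and the curves $C_x,C_y\subset D$ start at $x,y$ and tend to $\partial D$; see \cite{F73,Vu}. If $\partial D$ has positive capacity, then $\mu_D$ is a metric. J.~Ferrand \cite{F97} proved that $\lambda_D^{1/(1-n)}$ is a metric for every proper subdomain of $\R^n$.

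J.~Ferrand, G.~Martin and M.~Vuorinen \cite{FMV} conjectured, for each of these two metrics, that its isometries are conformal. For $\mu$, D.~Betsakos and S.~Pouliasis \cite{BP} proved conformality in the plane and quasiconformality in space. The conjecture for $\mu$ was then settled in all dimensions by S.~Pouliasis and A.~Yu.~Solynin \cite{PS} and by X.~Zhang \cite{Zh}. For $\lambda$, the best general result known to us is due to R.~Kl\'en, M.~Vuorinen and X.~Zhang \cite{KVZ}: a $\lambda$-isometry between proper subdomains of $\R^n$ is quasiconformal with $H_f\le256$. Conformality was known for balls, for simply connected plane domains and for the punctured space; see \cite{KVZ}.

Both invariants make sense far beyond Euclidean domains. Ferrand studied them on Riemannian manifolds \cite{F73,F96}, and A.~N.~Fletcher \cite{Fl} recently used the modulus metric of a measurable conformal structure in quasiregular dynamics. The proof in \cite{PS} uses polarization in spheres, which is not available in these settings. We work in a class that contains all of them.

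By a \emph{conformal manifold} we mean a connected non-compact smooth $n$-manifold $M$ without boundary, $n\ge2$, with a measurable Riemannian metric $g$ that lies locally between two smooth ones. The energy
\[
E(u;A)=\int_A|\nabla u|_g^n\,dV_g,\qquad E(u)=E(u;M),
\]
depends only on the conformal class of $g$. Let $\F(M)$ consist of the continuous functions $u\in W^{1,n}_{loc}(M)$ with $E(u)<\infty$. A \emph{ray} from $x$ is a proper continuous map $[0,\infty)\to M$ starting at $x$. Put
\begin{equation}\label{general}
\begin{aligned}
\mu_M(x,y)&=\inf\{E(u):\ u \text{ has compact support, $u=1$ on a path joining $x$ to $y$}\},\\
\lambda_M(x,y)&=\inf\{E(u):\ u=0\text{ on a ray from $x$, $u=1$ on a ray from $y$}\},
\end{aligned}
\end{equation}
where $u\in\F(M)$. The functions $u$ in these infima are called \emph{admissible}. For Euclidean domains, \eqref{general} agrees with \eqref{classical} (Lemma~\ref{L:agree}). We say that $\mu_M$ is \emph{non-degenerate} if it is positive off the diagonal, and that $\lambda_M$ is non-degenerate if it is finite off the diagonal.

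For a locally quasiconformal embedding $f$ between conformal manifolds, $H_f$ is computed with respect to the given metrics, and $f$ is conformal if $H_f=1$ a.e. When both metrics are smooth, such an $f$ is smooth \cite{F76,LS}. Our main result describes all distance-preserving mappings.

\begin{theorem}\label{T:main}
Let $M$ and $N$ be conformal manifolds of dimension $n\ge2$ and let $f:M\to N$ be any mapping.
\begin{itemize}
\item[(1)] Let $\lambda_M,\lambda_N$ be non-degenerate. Then $\lambda_N(f(x),f(y))=\lambda_M(x,y)$ for all $x,y$ if and only if $f$ is a conformal homeomorphism of $M$ onto $N$.
\item[(2)] Let $\mu_M,\mu_N$ be non-degenerate. Then $\mu_N(f(x),f(y))=\mu_M(x,y)$ for all $x,y$ if and only if $f$ is a conformal embedding and $N\setminus f(M)$ has zero capacity.
\end{itemize}
\end{theorem}

Part (1) proves the remaining half of the Ferrand--Martin--Vuorinen conjecture, and part (2) contains the theorem of \cite{PS,Zh}.

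Theorem~\ref{T:main} is the equality case of a formula for the dilatation. Let $\omega=\omega_{n-1}$ be the area of the unit sphere $\Sp\subset\R^n$, and let
\[
c_n=\omega_{n-2}\Big(\int_0^\pi(\sin s)^{\frac{2-n}{n-1}}ds\Big)^{1-n}.
\]
From now on $\ell_M$ denotes either of the functions
\[
\ell_M=\lambda_M/c_n\qquad\text{or}\qquad \ell_M=(\omega/\mu_M)^{1/(n-1)},
\]
and the invariant used is assumed to be non-degenerate. Thus $\ell_M=\infty$ exactly on the diagonal, and the small metric spheres are the sets $\Sigma(x,t)=\{y:\ell_M(x,y)=t\}$ with large $t$. For a mapping $f:M\to N$ put
\[
\Theta_f(x,t)=\osc_{y\in\Sigma(x,t)}\ell_N(f(x),f(y)).
\]

\begin{theorem}\label{T:dil}
Let $f:M\to N$ be a continuous injection between conformal $n$-manifolds. Then $f$ is locally quasiconformal if and only if the function $x\mapsto\liminf_{t\to\infty}\Theta_f(x,t)$ is locally bounded. In that case
\[
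\lim_{t\to\infty}\Theta_f(x,t)=\log H_f(x)\quad\text{for almost every }x\in M.
\]
\end{theorem}

\begin{corollary}\label{C}
Let $M$ and $N$ be conformal $n$-manifolds.
\begin{itemize}
\item[(1)] If a mapping $f:M\to N$ satisfies $|\ell_N(f(x),f(y))-\ell_M(x,y)|\le\delta$ for all $x\ne y$, then $f$ is a locally quasiconformal embedding and $H_f\le e^{2\delta}$ a.e. For no $\delta>0$ can this bound be lowered, even if $M=N$ is the unit ball.
\item[(2)] A continuous injection $f:M\to N$ is conformal as soon as every point $x$ is the center of a sequence of metric spheres, shrinking to $x$, each of which is mapped into a metric sphere centered at $f(x)$.
\end{itemize}
\end{corollary}

As in \cite{PS}, conformality is deduced from the roundness of small metric spheres. In a chart we have $E(u;A)=\int_AF(w,\nabla u)\,dw$, where $F(w,\cdot)$ is the $n$-th power of a Euclidean norm. A chart is \emph{normalized at $x$} if $x$ corresponds to $0$ and the mean of
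\[
\eta(w)=\sup_{|\xi|=1}|F(w,\xi)-1|
\]
over the ball $B(0,r)$ tends to $0$ with $r$. At a Lebesgue point of $g$ such a chart is obtained by an affine change of coordinates. So it exists at almost every point, and at every point if $g$ is continuous.

\begin{theorem}\label{T:round}
In a chart normalized at $x$,
\[
\ell_M(x,y)-\ell_M(x,z)-\log\frac{|z|}{|y|}\to0
\]
as $y,z\to0$ with $\log(|z|/|y|)$ bounded.
\end{theorem}

The idea of the proof is to view a punctured neighborhood of $x$ as a long cylinder. We move $y$ to $z$ by slowly stretching and twisting this cylinder. A nearly extremal function is close to a model function on most of the cylinder, so the twist costs almost nothing and the cost of the stretch can be computed.

Section~2 collects basic properties of the two invariants. In Section~3 we cut and refill admissible functions along spheres, which gives estimates valid at every point. In Section~4 we carry out the twisting and prove the results stated above. Section~5 lists some open questions.

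\section{Capacities and the two invariants}

We write $E_0$ for the Euclidean energy in a chart. For $\zeta\in\Sp$ let $P_\zeta(\theta)$ be the constant multiple of $\int_0^{\vartheta}(\sin s)^{(2-n)/(n-1)}ds$ that equals $1$ at $\theta=\zeta$, where $\vartheta$ is the angle between $\theta$ and $-\zeta$. Then $P_\zeta(-\zeta)=0$ and $\int_\Sp|\nabla P_\zeta|^n=c_n$. Our first lemma is classical; see \cite{G} and \cite[Section~10]{Va}.

\begin{lemma}\label{L:sphere}
Let $n-1<q\le n$ and let $v\in W^{1,n}(\Sp)$ be continuous. Then
\begin{gather}
|v(\theta)-v(\theta')|\le C(n,q)\,|\theta-\theta'|^{1-(n-1)/q}\|\nabla v\|_{L^q(\Sp)},\label{morrey}\\
\int_\Sp|\nabla v|^n\ge c_n(\osc v)^n.\label{gehring}
\end{gather}
\end{lemma}

Indeed, \eqref{morrey} is Morrey's inequality. Spherical symmetrization reduces \eqref{gehring} to functions of the polar angle, for which it is H\"older's inequality.

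Integration over radii gives two consequences for continuous $u\in W^{1,n}_{loc}$. If $u$ takes the values $0$ and $1$ on every sphere $|w-a|=s$, $r<s<R$, then
\begin{equation}\label{ring}
E_0\big(u;B(a,R)\setminus B(a,r)\big)\ge c_n\log(R/r).
\end{equation}
If $u$ has a zero on every sphere $|w-a|=s$, $0<s<\delta$, then
\begin{equation}\label{zero}
\int_{B(a,\delta)}|u|^q\le C\delta^q\int_{B(a,\delta)}|\nabla u|^q.
\end{equation}
We also use the logarithmic cut-off $\psi_{a,\delta}$. It takes values in $[0,1]$, equals $1$ on $B(a,\delta)$, vanishes outside $B(a,\sqrt\delta)$, and satisfies $E(\psi_{a,\delta})\to0$ as $\delta\to0$.

A closed set $Y\subset M$ has \emph{zero capacity} if for every compact $Y_0\subset Y$ and every open $U\supset Y_0$ there are functions in $\F(M)$ of arbitrarily small energy that equal $1$ near $Y_0$ and have compact support in $U$. Such a set does not disconnect any domain \cite[Chapter~2]{HKM}.

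The next two lemmas compare \eqref{general} with the other definitions in use.

\begin{lemma}\label{L:continua}
Let $A_0\ni x$ and $A_1\ni y$ be closed connected non-compact subsets of $M$. If $u\in\F(M)$ and $u=i$ on $A_i$ for $i=0,1$, then $\lambda_M(x,y)\le E(u)$.
\end{lemma}

\begin{proof}
Cover $A_0$ by a locally finite family of relatively compact coordinate balls that meet $A_0$ and lie in $\{u<\e\}$. Their intersection graph is connected, infinite and locally finite. By K\"onig's lemma it contains an infinite simple path starting at a ball around $x$. This gives a ray from $x$ in $\{u<\e\}$. Likewise there is a ray from $y$ in $\{u>1-\e\}$. Truncate $(u-\e)/(1-2\e)$ at $0$ and $1$, and let $\e\to0$.
\end{proof}

\begin{lemma}\label{L:agree}
For a domain $D\subset\R^n$ with the Euclidean metric, \eqref{classical} and \eqref{general} define the same functions.
\end{lemma}

\begin{proof}
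For $\mu$ this is the equality of modulus and capacity for a condenser with a compact plate; see \cite[Section~2]{PS}. For $\lambda$, let $A_0,A_1$ be two rays. We show that $\md\Delta(A_0,A_1;D)$ is the infimum of $E(u)$ over $u\in\F(D)$ with $u=i$ on $A_i$. Both quantities are infinite if the rays meet, so assume they are disjoint. The modulus is at most $E(u)$, because $|\nabla u|$ is an admissible density for almost every curve, by Fuglede's theorem.

Conversely, let $\rho\in L^n(D)$ be an admissible density. Put $u(w)=\min\{1,\inf_\gamma\int_\gamma\rho\,ds\}$, where $\gamma$ runs over the rectifiable paths in $D$ from $A_0$ to $w$. Then $u=i$ on $A_i$, and $\rho$ is an upper gradient of $u$. Hence $u$ is a quasicontinuous function in $W^{1,n}_{loc}(D)$ with $|\nabla u|\le\rho$ \cite[Chapters~7 and~9]{HKST}.

Take a locally finite cover of $D$ by balls $U_j\Subset D$, $j\ge1$, and numbers $i_j\in\{0,1\}$ such that $U_j\cap A_{1-i_j}=\emptyset$. Let $\{\chi_j\}$ be a subordinate smooth partition of unity. The function $\chi_j(u-i_j)$ is quasicontinuous and vanishes outside $U_j\setminus A_{i_j}$. By \cite[Theorem~4.5]{HKM}, it is within $2^{-j}\e$ in $W^{1,n}$ of some $\phi_j\in C_0^\infty(U_j\setminus A_{i_j})$. The smooth function $\sum_j(i_j\chi_j+\phi_j)$ equals $i$ on $A_i$, and the $L^n$-norm of its gradient is at most $\|\rho\|_n+\e$.
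\end{proof}

The last lemma of this section says that $\ell_M$ induces the topology of $M$. For smooth metrics compare \cite{F96}.

\begin{lemma}\label{L:top}
Let $x\in M$. Then
\begin{itemize}
\item[(1)] $\ell_M(x,y)\to\infty$ as $y\to x$;
\item[(2)] $\ell_M(x,\cdot)$ is bounded outside every neighborhood of $x$;
\item[(3)] $\ell_M(x,\cdot)$ is continuous on $M\setminus\{x\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use $\psi_{x,\delta}$ for $\mu$ and \eqref{ring} for $\lambda$.

(2) Fix a coordinate ball $B=B(x,r)$ and a point $y_0\in B(x,r/2)\setminus\{x\}$. Let $y\notin B$.

Suppose $u$ is admissible for $\mu_M(x,y)$. If $E(u)$ is less than a suitable $c=c(B)>0$, then \eqref{gehring} gives a sphere $|w-x|=s$, $r/2<s<r$, on which $u\ge1/2$. The function equal to $1$ inside this sphere and to $\min\{2u,1\}$ outside it is admissible for $\mu_M(x,y_0)$. Hence $\mu_M(x,y)\ge\min\{c,2^{-n}\mu_M(x,y_0)\}>0$.

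For $\lambda$, fix $u$ admissible for $\lambda_M(x,y_0)$. Let $O_0\ni x$ and $O_1\ni y_0$ be components of $\{u<1/2\}$ and $\{u>1/2\}$, respectively. Neither is relatively compact. Let $u_i=u$ on $O_i$ and $u_i=1/2$ elsewhere, so that $u_i\in\F(M)$ and $E(u_i)\le E(u)$. Let $Q$ be the component of $M\setminus O_0$ containing $y$, with $Q=\emptyset$ if $y\in O_0$.

If $Q$ is non-compact, Lemma~\ref{L:continua} applied to $2u_0$ gives $\lambda_M(x,y)\le2^nE(u)$. Otherwise $Q$ misses $O_1$. Then $\overline{O_0}\cup Q$ is a closed connected non-compact set that contains $y$ and misses $O_1$. Lemma~\ref{L:continua} applied to $2u_1-1$ gives $\lambda_M(y,y_0)\le2^nE(u)$. A fixed diffeomorphism supported in $B$ and taking $y_0$ to $x$ fixes $y$ and changes energies by a bounded factor. So $\lambda_M(x,y)$ is bounded in this case too.

(3) Let $a\ne x$ and $y_1,y_2\in B(a,\delta)$. Let $u$, $0\le u\le1$, be admissible for the pair $(x,y_1)$, with energy within $1$ of the infimum. For small $\delta$ the function $\max\{u,\psi_{a,\delta}\}$ is admissible for $(x,y_2)$. In the case of $\lambda$ this holds because, by (2) and \eqref{ring}, the ray from $x$ cannot enter $B(a,\sqrt\delta)$. So the values of the invariant at $(x,y_1)$ and $(x,y_2)$ differ by at most $E(\psi_{a,\delta})$.
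\end{proof}

\section{Cutting and refilling along spheres}

Fix $x\in M$ and a chart that contains $\overline{B(0,e)}$, in which $x=0$ and
\[
K^{-1}|\xi|^n\le F(w,\xi)\le K|\xi|^n .
\]
Translations and dilations of the chart do not change $K$. Constants denoted by $C$ depend only on $n$ and $K$. Any further dependence is shown by a subscript, and $C_x$ may depend on $M$, $x$ and the chart.

We use cylindrical coordinates $w=e^t\theta$, $\theta\in\Sp$, and write
\[
B_t=B(0,e^t),\qquad t_y=\log|y|,\qquad \hn u=(u_t,\nabla_\theta u).
\]
Then $|\nabla u|^n\,dw=|\hn u|^n\,dt\,d\theta$. Let $m_u(t)$ be the mean of $u(t,\cdot)$ over $\Sp$, and let $W_u(t)=\int_\Sp|\hn u(t,\theta)|^nd\theta$.

We treat the two invariants together, using the following constants.
\[
\begin{array}{l|cccc}
 & b&\kappa&\kappa_-&\kappa_+\\ \hline
\text{case }\lambda&0&c_n&\kappa/K&\kappa K\\
\text{case }\mu&n\omega&-(n-1)\omega&\kappa K^{1/(n-1)}&\kappa K^{-1/(n-1)}
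\end{array}
\]
In case $\lambda$, a \emph{competitor for $y$} is a function admissible for $\lambda_M(0,y)$. In case $\mu$, it is a compactly supported $u\in\F(M)$ that is constant on a path joining $0$ to $y$. Put
\[
J(u)=E(u)-b\,u(0),\qquad \Lambda(y)=\inf\{J(u):u\text{ is a competitor for }y\}.
\]
In both cases
\begin{equation}\label{Lambda}
\Lambda(y)=\kappa\,\ell_M(0,y).
\end{equation}
Indeed, in case $\mu$ we have $\Lambda(y)=\min_{a\in\R}\big(|a|^n\mu_M(0,y)-n\omega a\big)$, and the minimum is attained at $a=\ell_M(0,y)$.

The part of $J$ that belongs to $B_t$ is
\[
I_u(t)=E(u;B_t)+b\big(m_u(t)-u(0)\big).
\]
This function is locally absolutely continuous. The remainder $J(u)-I_u(t)=E(u;M\setminus B_t)-b\,m_u(t)$ depends only on the values of $u$ outside $B_t$.

\begin{lemma}\label{L:lower}
Let $u$ be a competitor for $y$, where $t_y<0$. Then
\begin{itemize}
\item[(1)] $I_u'(t)\ge W_u(t)/(2K)-C$ and $I_u'(t)\ge\kappa_-$ for a.e.\ $t\in(t_y,0)$;
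\item[(2)] $I_u(t_y)\ge E_0(u;B_{t_y})/(2K)-C$;
\item[(3)] $J(u)-I_u(0)\ge-C_x$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
I_u'(t)\ge\int_\Sp\Big(K^{-1}|\hn u|^n-\frac b\omega|\hn u|\Big)d\theta .
\]
The first inequality in (1) follows from Young's inequality. The second follows from \eqref{gehring} in case $\lambda$, and from minimizing the integrand in case $\mu$.

Parts (2) and (3) are trivial in case $\lambda$, so consider case $\mu$. Choose $t\in(t_y-1,t_y)$ with $W_u(t)\le E_0(u;B_{t_y})$. The function $u(t,\cdot)$ takes the value $u(0)$. By \eqref{morrey} and H\"older's inequality,
\[
|u(0)-m_u(t)|+|m_u(t)-m_u(t_y)|\le C\,E_0(u;B_{t_y})^{1/n}.
\]
Young's inequality now gives (2).

For (3), put $m=m_u(0)$ and replace $u$ in $B_0$ by $m+(1+t)_+\big(u(-t,\theta)-m\big)$. By the Poincar\'e inequality on $B_1\setminus B_0$, the new function has energy at most $C\,E(u;M\setminus B_0)$. It has compact support and equals $m$ on $B_{-1}$. Hence $|m|^n\mu_M(0,y_0)\le C\,E(u;M\setminus B_0)$ for a fixed $y_0\in B_{-1}\setminus\{0\}$. Since $\mu_M(0,y_0)>0$, the quantity $E(u;M\setminus B_0)-bm$ is bounded below.
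\end{proof}

We call $t$ an \emph{$A$-level} of $u$ if $u(t,\cdot)\in W^{1,n}(\Sp)$ and $\int_\Sp|\nabla_\theta u(t,\theta)|^nd\theta\le A$. At such a level we can discard the inner part of a competitor and insert a model function.

\begin{lemma}[Refilling]\label{L:fill}
Let $u$ be a competitor for $y$, and let $t\in(t_y,0]$ be an $A$-level of $u$. If $t_z\le t-2$, then
\begin{equation}\label{fill}
\Lambda(z)\le J(u)-I_u(t)+\kappa_+(t-t_z)+C_A .
\end{equation}
If the chart is normalized, then for every $T$ there is $t_0(T)$ such that \eqref{fill} holds with $\kappa$ in place of $\kappa_+$ whenever also $t-t_z\le T$ and $t\le t_0(T)$. The constant $C_A$ does not depend on $T$.
\end{lemma}

\begin{proof}
We construct a competitor $v$ for $z$ that equals $u$ outside $B_t$. Then $\Lambda(z)\le J(v)=J(u)-I_u(t)+I_v(t)$, so it suffices to estimate $I_v(t)$. We write $s$ for the axial coordinate in $B_t$.

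\emph{Case $\mu$.} Let $m=m_u(t)$ and $0<\alpha\le1$. Put
\[
v(s,\theta)=\begin{cases}
m+(s-t+1)\big(u(t,\theta)-m\big),&t-1\le s\le t,\\
m+\alpha\big(t-1-\max\{s,t_z\}\big),&s\le t-1.
\end{cases}
\]
The function $v$ is constant on $\overline{B_{t_z}}$, so it is a competitor for $z$. Its energy in $B_t\setminus B_{t-1}$ is at most $C_A$. Hence
\[
I_v(t)\le C_A+\omega(K\alpha^n-n\alpha)(t-1-t_z).
\]
The choice $\alpha=K^{-1/(n-1)}$ gives \eqref{fill}.

\emph{Case $\lambda$.} Let $e^tp_0$ and $e^tp_1$ be the last points in $\overline{B_t}$ of the two rays, so that $u(t,p_i)=i$. By \eqref{morrey}, $|u(t,\cdot)|\le C_A$ and $|p_0-p_1|\ge1/C_A$. Let $\zeta=z/|z|$.

Divide $[t-1,t]$ into three equal parts. Choose $C$-Lipschitz paths $p_0(s),p_1(s)$ in $\Sp$ with $|p_0(s)-p_1(s)|\ge1/C_A$ that equal $-\zeta,\zeta$ on the first part and $p_0,p_1$ on the last. To do so, rotate the antipodal pair until its first point reaches $p_0$, and then move the second point to $p_1$ along a shortest arc. The function
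\[
G(s,\theta)=\frac{|\theta-p_0(s)|}{|\theta-p_0(s)|+|\theta-p_1(s)|}
\]
is $C_A$-Lipschitz and equals $i$ at $(s,p_i(s))$. On the first part let $v$ interpolate linearly in $s$ from $P_\zeta$ to $G$. On the middle part let $v=G$. On the last part let $v$ interpolate linearly from $G$ to $u(t,\cdot)$.

For $t_z+1\le s\le t-1$ put $v=P_\zeta(\theta)$. In $B_{t_z+1}$ put
\[
v=\chi P_\zeta(\theta)+(1-\chi)\min\{1,\langle w,z\rangle_+/|z|^2\},\qquad \chi=(s-t_z)_+ .
\]
Then $v=0$ on the ray that leaves $0$ in the direction $-\zeta$, follows $(s,p_0(s))$, and continues along the old ray. In the same way $v=1$ on a ray from $z$. The energy of $v$ is at most $C_A$ in $B_t\setminus B_{t-1}$, at most $C$ in $B_{t_z+1}$, and at most $Kc_n(t-t_z-2)$ in between. This gives \eqref{fill}.

Now let the chart be normalized, and take $\alpha=1$ in case $\mu$. In the region where $v$ is the model function, $|\hn v|^n$ equals $1$ or $|\nabla P_\zeta|^n$. These densities are equi-integrable, uniformly in $\zeta$. The function $\eta$ is bounded and tends to $0$ in measure on $[t-T,t]\times\Sp$ as $t\to-\infty$. So for $t\le t_0(T)$ the energy of $v$ in that region exceeds its Euclidean energy by at most $1$. This replaces $\kappa_+$ by $\kappa$.
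\end{proof}

The following estimates hold at every point $x$, whether or not there is a chart normalized at $x$.

\begin{lemma}\label{L:rough}
There is $s_0=s_0(x)<0$ with the following properties.
\begin{itemize}
\item[(1)] If $t_y\le t_z\le s_0-2$, then
\[
K^{-1}\log\frac{|z|}{|y|}-C\le\ell_M(0,y)-\ell_M(0,z)\le K\log\frac{|z|}{|y|}+C .
\]
\item[(2)] If $u$ is a competitor for $y$ with $J(u)\le\Lambda(y)+1$, then
\[
E_0(u;B_s)\le C(s-t_y)\qquad\text{for } t_y+2\le s\le s_0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:fill} to one fixed competitor for a point of $B_{-1}$, at one fixed level in $(-1,0)$. This gives
\begin{equation}\label{apriori}
\Lambda(z)\le C_x-\kappa_+t_z\qquad\text{for }t_z\le-3 .
\end{equation}
We claim that there is $s_0\le-1$ such that every competitor $u$ for $y$ satisfies
\begin{equation}\label{key}
\Lambda(z)\le J(u)-I_u(s)+\kappa_+(s-t_z)+C\qquad\text{for }\max\{t_y,t_z\}+2\le s\le s_0 .
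\end{equation}
By Lemma~\ref{L:lower}(1) we can choose $A=A(n,K)$ so that $I_u'(t)\ge\kappa_++1$ for almost every $t\in(t_y,0)$ that is not an $A$-level.

Suppose first that $[s,0]$ contains $A$-levels, and let $t^*$ be their infimum. By continuity, \eqref{fill} holds at $t^*$. Also $I_u(t^*)\ge I_u(s)+\kappa_+(t^*-s)$. These two inequalities give \eqref{key}.

If $[s,0]$ contains no $A$-level, then $I_u(0)-I_u(s)\ge-(\kappa_++1)s$. By Lemma~\ref{L:lower}(3) and \eqref{apriori},
\[
J(u)-I_u(s)+\kappa_+(s-t_z)\ge-C_x-s-\kappa_+t_z\ge\Lambda(z)-2C_x-s .
\]
So \eqref{key} holds with $s_0=-2C_x-1$, and the claim is proved.

By Lemma~\ref{L:lower}, $I_u(s)\ge\kappa_-(s-t_y)-C$. Inserting this in \eqref{key} and taking the infimum over $u$, we get
\[
\Lambda(z)-\Lambda(y)\le\kappa_+(s-t_z)-\kappa_-(s-t_y)+C .
\]
Take $s=\max\{t_y,t_z\}+2$ and use this inequality for both orders of the two points. For $t_y\le t_z$ we obtain
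\[
\kappa_-(t_z-t_y)-C\le\Lambda(y)-\Lambda(z)\le\kappa_+(t_z-t_y)+C .
\]
Since $\kappa_\pm/\kappa\in[1/K,K]$, part (1) follows from \eqref{Lambda}.

For (2), take $z=y$ in \eqref{key} to get $I_u(s)\le C(s-t_y)$. On the other hand, Lemma~\ref{L:lower} gives $I_u(s)\ge E_0(u;B_s)/(2K)-C(s-t_y)$.
\end{proof}

\section{Twisting, small spheres and conformality}

We keep the notation of Section~3. If $g$ is discontinuous, the energy of a competitor could concentrate on the small set where $F$ is far from Euclidean. The next lemma removes this difficulty. Its last step is De Giorgi's slicing argument, familiar from the theory of $\Gamma$-convergence \cite{DM}.

\begin{lemma}\label{L:smooth}
Let the chart be normalized, and let $y_k\to0$, $y_k\neq0$, $T\ge1$ and $\e>0$. After passing to a subsequence, there are competitors $V_k$ for $y_k$ and a single Lipschitz function $v$ on $\overline{B_T}$ such that
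\[
J(V_k)\le\Lambda(y_k)+\e,\qquad V_k(|y_k|w)=V_k(0)+v(w)\quad\text{for }w\in\overline{B_T}.
\]
\end{lemma}

\begin{proof}
Take competitors $U_k$ with $J(U_k)\le\Lambda(y_k)+1/k$, and put $u_k(w)=U_k(|y_k|w)-U_k(0)$ on $B_{T+3}$. Let $E_k$ be the energy with integrand $F(|y_k|w,\xi)$. Let $\Gamma_k^0$ be the rescaled path or ray through $0$ on which $u_k=0$. In case $\lambda$, let $\Gamma_k^1$ be the rescaled ray on which $u_k=1$. We consider only the parts of these sets in $B_{T+3}$.

Every sphere of radius less than $1/2$ centered at a point of $\Gamma_k^i\cap\overline{B_{T+1}}$ meets $\Gamma_k^i$. So \eqref{zero}, with $q=n-\frac12$, applies to $u_k-i$ at such points. Together with Lemma~\ref{L:rough}(2) and the Poincar\'e inequality, this shows that $\|u_k\|_{W^{1,n}(B_{T+3})}\le C_T$. Passing to a subsequence, we may assume that on $B_{T+3}$:
\begin{itemize}
\item $u_k\to u$ weakly in $W^{1,n}$ and strongly in $L^n$;
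\item $|\nabla u_k|^q\to\varphi$ weakly in $L^{n/q}$;
\item $\eta(|y_k|w)\to0$ for a.e.\ $w$.
\end{itemize}
By Egorov's theorem and the weak lower semicontinuity of $E_0$,
\begin{equation}\label{lsc}
E_0(u;U)\le\liminf_{k\to\infty}E_k(u_k;U)\qquad\text{for measurable }U\subset B_{T+3}.
\end{equation}

Denote mollification at scale $\delta<1/2$ by a superscript $\delta$. For $a\in\Gamma_k^i\cap\overline{B_{T+1}}$, inequality \eqref{zero} gives
\[
|u_k^\delta(a)-i|^q\le C\delta^{q-n}\int_{B(a,\delta)}|\nabla u_k|^q .
\]
As $k\to\infty$, we have $u_k^\delta(a)\to u^\delta(a)$, and the integral tends to $\int_{B(a,\delta)}\varphi$. Both limits are uniform in $a\in\overline{B_{T+1}}$, by equicontinuity. H\"older's inequality now yields
\[
\limsup_{k\to\infty}\ \sup_{\Gamma_k^i\cap\overline{B_{T+1}}}|u^\delta-i|^q\le C\sup_{a\in\overline{B_{T+1}}}\|\varphi\|_{L^{n/q}(B(a,\delta))},
\]
and the right-hand side tends to $0$ with $\delta$.

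Given $\tau\in(0,1/4)$, fix $\delta$ so small that $\|u^\delta-u\|_{W^{1,n}(B_{T+1})}<\tau$ and, for large $k$, $|u^\delta-i|<\tau$ on $\Gamma_k^i\cap\overline{B_{T+1}}$. Let $\phi:\R\to\R$ be the continuous function that equals $i$ on $[i-\tau,i+\tau]$ for $i=0,1$, is affine between these intervals, and has slope $1$ elsewhere. Then $v=\phi(u^\delta)$ is Lipschitz on $\overline{B_{T+1}}$ and equals $i$ on $\Gamma_k^i\cap\overline{B_{T+1}}$ for large $k$. Moreover,
\begin{equation}\label{vclose}
\|v-u\|_{L^n(B_{T+1})}\le C_T\tau,\qquad E_0(v;U)\le E_0(u;U)+C_T\tau\quad\text{for }U\subset B_{T+1}.
\end{equation}

Divide $[T,T+1]$ into $L$ equal intervals. Along a further subsequence, one of the corresponding shells $R=B_{T'+1/L}\setminus B_{T'}$ satisfies $E_0(u_k;R)\le C_T/L$. Then $E_0(u;R)\le C_T/L$ as well. Let $\chi$ be a cut-off with $\chi=1$ on $B_{T'}$, $\chi=0$ outside $B_{T'+1/L}$ and $|\nabla\chi|\le L$. Replace $u_k$ by $\chi v+(1-\chi)u_k$ and undo the normalization. The resulting function $V_k$ agrees with $U_k$ on the original path or rays, so it is a competitor for $y_k$ with $V_k(0)=U_k(0)$.

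Since $v$ is Lipschitz, $E_k(v;B_{T'})\to E_0(v;B_{T'})$. We use \eqref{lsc} and \eqref{vclose} on $B_{T'}$, and the product rule and \eqref{vclose} on $R$. This gives
\[
\limsup_{k\to\infty}\big(J(V_k)-J(U_k)\big)\le C_T\big(\tau+L^{-1}+L^n\tau^n\big).
\]
Choose first $L$ and then $\tau$ so that the right-hand side is less than $\e$.
\end{proof}

Let $|\sigma|\le\sigma_0$ and $T\ge2\sigma_0+2$, and let $X$ be a skew-symmetric matrix with $\|X\|\le\pi$. Define a bi-Lipschitz homeomorphism $\Psi$ of $\R^n$ as follows. It is the identity outside $B_T$, it is the similarity $w\mapsto e^\sigma e^Xw$ on $B_0$, and
\begin{equation}\label{Psi}
\Psi(t,\theta)=\big(t+(1-t/T)\sigma,\ e^{(1-t/T)X}\theta\big)\quad\text{on }Z=(0,T)\times\Sp .
\end{equation}
This is a logarithmic spiral map of the kind studied by F.~John \cite{J}, combined with a radial stretch. Its dilatation is $1+O(1/T)$, but the energy on $Z$ will be of order $T$. So quasi-invariance of the energy gives only a bounded error, and we need the first variation.

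\begin{lemma}[Twisting]\label{L:twist}
Let $v$ be a Lipschitz function on $\overline{B_T}$ such that
\begin{equation}\label{excess}
\int_Z|\hn v|^n\le AT,\qquad \int_Z\Big(|\hn v|^n+\frac b\omega v_t\Big)\le\kappa T+A .
\end{equation}
In case $\lambda$, assume also that $\osc v(t,\cdot)\ge1$ for $0<t<T$. Then
\[
\big|E_0(v\circ\Psi^{-1};B_T)-E_0(v;B_T)+\kappa\sigma\big|\le C_{A,\sigma_0}T^{-1/n}.
\]
\end{lemma}

\begin{proof}
The similarity on $B_0$ preserves $E_0$. Put $\tilde v=v\circ\Psi^{-1}$. On $Z$ the Jacobian of $\Psi$ is $1-\sigma/T$, and the chain rule gives
\[
|\nabla_\theta\tilde v|\circ\Psi=|\nabla_\theta v|,\qquad
\tilde v_t\circ\Psi=\frac{v_t+T^{-1}\langle\nabla_\theta v,X\theta\rangle}{1-\sigma/T}.
\]
The function $|\xi|^n$ is of class $C^2$ and homogeneous of degree $n$. So Taylor's formula and the first bound in \eqref{excess} give
\begin{equation}\label{var}
E_0(\tilde v;B_T)-E_0(v;B_T)=\frac1T\int_ZQ(\theta,\hn v)+O(T^{-1}),
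\end{equation}
where, for $\xi=(\xi_t,\xi_\theta)$,
\[
Q(\theta,\xi)=-\sigma|\xi|^n+n|\xi|^{n-2}\xi_t\big(\sigma\xi_t+\langle\xi_\theta,X\theta\rangle\big).
\]

\emph{Case $\lambda$.} By \eqref{gehring} and \eqref{excess},
\[
c_nT\le\int_Z|\nabla_\theta v|^n\le\int_Z|\hn v|^n\le c_nT+A .
\]
Since $|\hn v|^n\ge|v_t|^n+|\nabla_\theta v|^n$, it follows that $\int_Z|v_t|^n\le A$. The first term of $Q$ contributes $-\sigma c_n+O(T^{-1})$ to \eqref{var}. The second term is $O(|v_t||\hn v|^{n-1})$, so by H\"older's inequality it contributes $O(T^{-1/n})$.

\emph{Case $\mu$.} Let $\xi_0=(-1,0)$. The uniform convexity of $|\xi|^n$ gives
\[
|\xi|^n+n\xi_t+n-1=|\xi|^n-|\xi_0|^n-n\langle\xi_0,\xi-\xi_0\rangle\ge C^{-1}|\xi-\xi_0|^n .
\]
By \eqref{excess}, therefore, $\int_Z|\hn v-\xi_0|^n\le CA$. We have $Q(\theta,\xi_0)=(n-1)\sigma$ and
\[
|Q(\theta,\xi)-Q(\theta,\xi_0)|\le C_{\sigma_0}|\xi-\xi_0|(1+|\xi|)^{n-1}.
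\]
By H\"older's inequality, \eqref{var} equals $(n-1)\omega\sigma+O(T^{-1/n})$.

In both cases the main term is $-\kappa\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:round}]
Let $y_k,z_k\to0$, put $\sigma_k=\log(|z_k|/|y_k|)$, and assume $|\sigma_k|\le\sigma_0$. By \eqref{Lambda} and the symmetry between $y_k$ and $z_k$, it suffices to prove that
\[
\gamma:=\limsup_{k\to\infty}\big(\Lambda(z_k)-\Lambda(y_k)+\kappa\sigma_k\big)\le0 .
\]
Pass to a subsequence along which this upper limit is a limit. Fix $T_0\ge2\sigma_0+2$, and apply Lemma~\ref{L:smooth} with $2T_0$ in place of $T$ and with $\e=1/T_0$.

Lemma~\ref{L:rough}(2), applied to $V_k$, gives $E_0(v;B_{2T_0})\le CT_0$. Hence $v$ has a $C$-level $T\in[T_0,2T_0]$, and $t_{y_k}+T$ is a $C$-level of $V_k$. For large $k$, the normalized form of Lemma~\ref{L:fill} with $y=z=y_k$ gives
\[
I_{V_k}(t_{y_k}+T)\le J(V_k)-\Lambda(y_k)+\kappa T+C\le\kappa T+C .
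\]
By Lemma~\ref{L:lower}(2), $I_{V_k}(t_{y_k})\ge-C$. Subtract these two inequalities and let $k\to\infty$. Since $v$ is Lipschitz, we obtain the second inequality in \eqref{excess}. Thus \eqref{excess} holds with $A$ depending only on $n$ and $K$. In case $\lambda$ the condition on the oscillation holds as well, because both rays of $V_k$ cross every sphere involved.

Choose skew-symmetric $X_k$ with $\|X_k\|\le\pi$ and $e^{X_k}y_k/|y_k|=z_k/|z_k|$. Let $\Psi_k$ be the map \eqref{Psi} with parameters $\sigma_k,X_k,T$. The map $w\mapsto|y_k|\Psi_k(w/|y_k|)$ extends by the identity to a homeomorphism $\Phi_k$ of $M$, which fixes $0$ and takes $y_k$ to $z_k$. So $V_k\circ\Phi_k^{-1}$ is a competitor for $z_k$ with the same value at $0$ as $V_k$.

The functions $v\circ\Psi_k^{-1}$ are uniformly Lipschitz. Hence replacing $F(|y_k|w,\xi)$ by $|\xi|^n$ changes their energies, and that of $v$, by $o(1)$. Lemma~\ref{L:twist} now gives
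\[
\Lambda(z_k)\le J(V_k\circ\Phi_k^{-1})\le\Lambda(y_k)+T_0^{-1}-\kappa\sigma_k+C_{\sigma_0}T_0^{-1/n}+o(1).
\]
Thus $\gamma\le T_0^{-1}+C_{\sigma_0}T_0^{-1/n}$. Letting $T_0\to\infty$ completes the proof.
\end{proof}

To pass from small spheres to mappings we use a theorem of D.~Ntalampekos. It extends the metric definition of quasiconformality due to Gehring \cite{G}. The \emph{eccentricity} of a bounded open set $U\subset\R^n$ is the infimum of the numbers $H$ such that $B(a,r)\subset U\subset B(a,Hr)$ for some $a$ and $r$.

\begin{theorem}[{\cite[Theorem~1.2]{N}}]\label{T:N}
Let $f$ be a topological embedding of a domain $D\subset\R^n$ into $\R^n$, and let $H<\infty$. Suppose that every point of $D$ has open neighborhoods $U$ of arbitrarily small diameter such that $U$ and $f(U)$ both have eccentricity at most $H$. Then $f$ is quasiconformal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:dil}]
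By invariance of domain, $f$ is an open embedding. We work in a coordinate ball of $M$ that is mapped into a coordinate ball of $N$, with a common constant $K$. Let $x$ be a point of this ball.

By Lemma~\ref{L:top}, the sets $U_t=\{y:\ell_M(x,y)>t\}$ are open neighborhoods of $x$, and $\partial U_t\subset\Sigma(x,t)$. Both $U_t$ and $\Sigma(x,t)$ shrink to $x$ as $t\to\infty$. In particular, for large $t$ the set $\Sigma(x,t)$ meets every half-line issuing from $x$. Apply Lemma~\ref{L:rough}(1) at $x$ and at $f(x)$. For large $t$ and $y,z\in\Sigma(x,t)$ it gives
\begin{equation}\label{ratios}
\frac{|z-x|}{|y-x|}\le e^{KC},\qquad
\frac{|f(z)-f(x)|}{|f(y)-f(x)|}\le e^{K(C+\Theta_f(x,t))}.
\end{equation}
Since $\partial f(U_t)=f(\partial U_t)$, these two numbers bound the eccentricities of $U_t$ and $f(U_t)$. So if $\liminf_{t\to\infty}\Theta_f(x,t)$ is locally bounded, then $f$ is locally quasiconformal by Theorem~\ref{T:N}.

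Conversely, let $f$ be locally quasiconformal. Then $f$ is locally quasisymmetric \cite[Chapter~11]{H}. So the first inequality in \eqref{ratios} gives a locally uniform bound for the ratio $|f(z)-f(x)|/|f(y)-f(x)|$. The upper estimate in Lemma~\ref{L:rough}(1), applied at $f(x)$, shows that $\limsup_{t\to\infty}\Theta_f(x,t)$ is locally bounded.

Moreover, $f$ is differentiable a.e.\ with invertible differential, and $f^{-1}$ preserves null sets \cite[Sections~32 and~33]{Va}. Let $x$ be a point where $f$ has an invertible differential, such that $x$ and $f(x)$ are Lebesgue points of the two metrics. Almost every $x$ has these properties. Use charts normalized at $x$ and $f(x)$.

By \eqref{ratios} and Theorem~\ref{T:round} in $M$, we have $|z|/|y|\to1$ uniformly for $y,z\in\Sigma(x,t)$ as $t\to\infty$. Theorem~\ref{T:round} in $N$ then gives
\[
\ell_N(f(x),f(y))-\ell_N(f(x),f(z))=\log\frac{|f(z)|}{|f(y)|}+o(1)
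=\log\frac{\big|f'(0)\,z/|z|\big|}{\big|f'(0)\,y/|y|\big|}+o(1),
\]
again uniformly. All directions occur in $\Sigma(x,t)$. Taking the supremum over $y$ and $z$, we get $\Theta_f(x,t)\to\log H_f(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Part (2) is immediate from Theorem~\ref{T:dil}. In part (1), $f$ is injective because $\ell_N(f(x),f(y))<\infty$ for $x\ne y$. It is continuous by Lemma~\ref{L:top}(1) in $M$ and Lemma~\ref{L:top}(2) in $N$. Since $\Theta_f\le2\delta$, Theorem~\ref{T:dil} gives $H_f\le e^{2\delta}$ a.e.

It remains to show that this bound is optimal. In the unit ball we have $\ell(x,y)=\Phi(h(x,y))$, where $h$ is the hyperbolic distance and $\Phi$ is a continuous function on $(0,\infty)$ that tends to $0$ at infinity \cite[Theorem~8.6]{Vu}. By Theorem~\ref{T:round}, $\Phi(h)-\Phi(h')-\log(h'/h)\to0$ as $h,h'\to0$ with $\log(h'/h)$ bounded.

Let $0<\delta'<\delta$, let $X$ generate the unit-speed rotation of the first coordinate plane, and put
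\[
f_r(w)=e^{\phi(|w|)X}w,\qquad \phi(s)=2\sinh\delta'\cdot\min\{1,\log_+(r/s)\}.
\]
The differential of $f_r$ is a rotation composed with a shear. The size of the shear has essential supremum $2\sinh\delta'$. So $f_r$ is $e^{\delta'}$-bi-Lipschitz and $\operatorname{ess\,sup}H_{f_r}=e^{2\delta'}$. Also, $f_r$ is the identity outside $B(0,r)$.

Consider a pair $x,y$ with at least one point in $B(0,r)$. If $h(x,y)\le h_0$, then $f_r$ changes $\log h(x,y)$ by at most $\delta'+O(h_0+r)$. In any case it changes $h(x,y)$ by $O(r)$, and $\Phi$ is uniformly continuous on $[h_0/2,\infty)$. Choosing first $h_0$ and then $r$ small, we see that $f_r$ changes $\ell$ by at most $\delta$. Since $\delta'<\delta$ was arbitrary, the bound $e^{2\delta}$ cannot be lowered.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
A mapping that preserves $\lambda$ or $\mu$ is a conformal embedding, by Corollary~\ref{C}(1) with $\delta=0$. Conformal homeomorphisms preserve the class $\F$ and the energy. So we may regard $M$ as a subdomain of $N$. Put $Y=N\setminus M$. It remains to decide when the invariants of $M$ and $N$ agree on $M\times M$.

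(1) They agree if $Y=\emptyset$. Otherwise, let $a$ be a boundary point of $M$ in $N$. Take a coordinate ball $B(a,2r)\Subset N$ and a point $x\in M\cap B(a,r)$. By \eqref{ring}, $\lambda_N(x,y)\ge K^{-1}c_n\log2$ for all $y\in B(a,r)$.

Choose a ray in $N$ from $x$ that avoids $a$. It misses $B(a,\sqrt\delta)$ when $\delta$ is small. Let $y\in M\cap B(a,\delta)$. Stop this ray and the segment $[y,a]$ when they first leave $M$, if they do. We obtain two rays in $M$, on which $\psi_{a,\delta}$ equals $0$ and $1$, respectively. Hence $\lambda_M(x,y)\le E(\psi_{a,\delta})\to0$, and so $\lambda_M\ne\lambda_N$.

(2) Always $\mu_N\le\mu_M$. Suppose that $Y$ has zero capacity. Let $u$, $0\le u\le1$, be admissible for $\mu_N(x,y)$, where $x,y\in M$. The function $u'=\min\{1,(1+\e)u\}$ equals $1$ on a domain containing $x$ and $y$. Hence it equals $1$ on a path $\gamma\subset M$ joining them. Choose $\psi\in\F(N)$ with $0\le\psi\le1$ and $E(\psi)<\e$ that equals $1$ near $Y\cap\operatorname{supp}u$ and vanishes on $\gamma$. Then $\min\{u',1-\psi\}$ is admissible for $\mu_M(x,y)$, and its energy is at most $(1+\e)^nE(u)+\e$. So $\mu_M=\mu_N$.

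Conversely, suppose that $\mu_M(x,y)=\mu_N(x,y)$ for some $x\ne y$. Take a minimizing sequence $u_k$, $0\le u_k\le1$, for $\mu_M(x,y)$, and extend it by zero to $N$. We adapt the usual logarithmic estimate for supersolutions \cite[Chapter~3]{HKM}. Let $Q\Subset N$ be a smooth domain containing $x$ and a given compact set $Y_0\subset Y$. Let $\chi\in C_0^\infty(N)$ be non-negative and equal to $1$ on $Q$.

Fix $\e>0$. The functions $\phi_k=\chi^n(u_k+\e)^{1-n}$ are non-negative and have bounded energies. For $0<s<1$ the function $\min\{u_k+s\phi_k,1\}$ is admissible for $\mu_N(x,y)$. Hence, with norms and products taken in the metric of $N$,
\[
\mu_N(x,y)\le E(u_k+s\phi_k)\le E(u_k)+ns\int_N|\nabla u_k|^{n-2}\langle\nabla u_k,\nabla\phi_k\rangle\,dV+O(s^2),
\]
uniformly in $k$. Let $k\to\infty$ and then $s\to0$. It follows that the lower limit of the integral is non-negative. Put $L_k=\int_N\chi^n|\nabla\log(u_k+\e)|^n\,dV$. Expanding $\nabla\phi_k$ and using H\"older's inequality, we get
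\[
(n-1)L_k\le nL_k^{(n-1)/n}E(\chi)^{1/n}+o(1).
\]
So $\limsup_kL_k\le2^nE(\chi)$. For a sufficiently large $k=k(\e)$, the continuous function
\[
\psi_\e=\log\frac{1+\e}{u_k+\e}\Big/\log\frac{1+\e}{\e}
\]
therefore satisfies $E(\psi_\e;Q)=O\big((\log(1/\e))^{-n}\big)$. It equals $1$ on $Y$ and vanishes on a path from $x$ to $y$. By \eqref{zero} on a fixed small ball around $x$ and the Poincar\'e inequality, $\psi_\e\to0$ in $W^{1,n}(Q)$ as $\e\to0$. Multiply $2\psi_\e$ by a fixed cut-off that equals $1$ near $Y_0$ and is supported in a prescribed neighborhood of $Y_0$, and truncate at $1$. This shows that $Y$ has zero capacity.
\end{proof}

\section{Open questions}

Our method uses only the behavior of the two invariants near the diagonal. It gives no information on the shape of an individual sphere or on the extremal continua, and it does not answer the questions about them raised in \cite{PS}. We add three further problems.

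\begin{problem}
Corollary~\ref{C}(2) requires a sequence of radii tending to zero at each point. Is a homeomorphism between Euclidean domains conformal if it preserves a single sufficiently small distance?
\end{problem}

\begin{problem}
Small $\mu$-balls in a Euclidean domain are starlike \cite{PS}. Is the same true of small $\lambda$-balls?
\end{problem}

\begin{problem}
The twist \eqref{Psi} relies on the transitivity of the rotation group on $\Sp$. Does Theorem~\ref{T:main} remain true for Finsler manifolds, or for Carnot groups with the energy of the critical exponent?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} D.~Betsakos and S.~Pouliasis, \emph{Isometries for the modulus metric are quasiconformal mappings}, Trans. Amer. Math. Soc. 372 (2019), 2735--2752.

\bibitem{DM} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{F96} J.~Ferrand, \emph{Conformal capacities and conformally invariant functions on Riemannian manifolds}, Geom. Dedicata 61 (1996), 103--120.

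\bibitem{F97} J.~Ferrand, \emph{Conformal capacities and extremal metrics}, Pacific J. Math. 180 (1997), 41--49.

\bibitem{FMV} J.~Ferrand, G.~J.~Martin and M.~Vuorinen, \emph{Lipschitz conditions in conformally invariant metrics}, J. Anal. Math. 56 (1991), 187--210.

\bibitem{Fl} A.~N.~Fletcher, \emph{Schwarz--Pick and Denjoy--Wolff for uniformly quasiregular maps}, arXiv:2610.00312.

\bibitem{G} F.~W.~Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. 103 (1962), 353--393.

\bibitem{H} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge Univ. Press, 2015.

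\bibitem{J} F.~John, \emph{Rotation and strain}, Comm. Pure Appl. Math. 14 (1961), 391--413.

\bibitem{KVZ} R.~Kl\'en, M.~Vuorinen and X.~Zhang, \emph{On isometries of conformally invariant metrics}, J. Geom. Anal. 26 (2016), 914--923.

\bibitem{F73} J.~Lelong-Ferrand, \emph{Invariants conformes globaux sur les vari\'et\'es riemanniennes}, J. Differential Geom. 8 (1973), 487--510.

\bibitem{F76} J.~Lelong-Ferrand, \emph{Geometrical interpretations of scalar curvature and regularity of conformal homeomorphisms}, in: Differential Geometry and Relativity, Reidel, Dordrecht, 1976, 91--105.

\bibitem{LS} T.~Liimatainen and M.~Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. 21 (2014), 341--361.

\bibitem{N} D.~Ntalampekos, \emph{Metric definition of quasiconformality and exceptional sets}, Math. Ann. 389 (2024), 3231--3253.

\bibitem{PS} S.~Pouliasis and A.~Yu.~Solynin, \emph{Infinitesimally small spheres and conformally invariant metrics}, J. Anal. Math. 143 (2021), 179--205; arXiv:1812.04651.

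\bibitem{R} Yu.~G.~Reshetnyak, \emph{Space Mappings with Bounded Distortion}, Amer. Math. Soc., Providence, 1989.

\bibitem{Va} J.~V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Vu} M.~Vuorinen, \emph{Conformal Geometry and Quasiregular Mappings}, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem{Zh} X.~Zhang, \emph{Isometries for the modulus metric in higher dimensions are conformal mappings}, Sci. China Math. 64 (2021), 1951--1958.

\end{thebibliography}

\end{document}
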